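\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{const}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
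\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\omegacat}{\omega\mathcal C\!\mathit{at}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\pdfomega}{\texorpdfstring{$\omega$}{omega}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\sgn}{sgn}

\title[Strictification of weak inverses]{A sharp strictification theorem for\\ weak inverses in $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cell of a strict $\omega$-category can be invertible on the nose, or only up to higher cells. We determine how far inverses of the second kind can be replaced by inverses of the first kind, when all cells above dimension $n$ are weakly invertible. For $n=0$ they can all be replaced. Thus the $\omega$-groupoids of Kapranov and Voevodsky have the same homotopy theory as strict $\omega$-groupoids, which answers a question of Ara. For $n\ge1$ they can be replaced in all dimensions above $n+2$, but in general neither in dimension $n+1$ nor in dimension $n+2$. In particular weak inverses, which produce no new homotopy types, do produce new $(\infty,1)$-categories.
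\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Many higher categories of interest have non-invertible cells only in a few low dimensions, and the theory of $(\infty,n)$-categories is organized around this fact. Strict $\omega$-categories offer a setting in which such structures can be studied by explicit algebra. They have presentations by polygraphs, a canonical model structure \cite{LMW}, and a linearization functor $\lambda$ to chain complexes. Steiner \cite{Steiner} showed that linearization, suitably enhanced, loses no information on a class of loop-free $\omega$-categories, which Ara, Gagna, Ozornova and Rovelli \cite{AGOR} later described in categorical terms.

In this setting, the requirement that the cells above dimension $n$ be invertible has two readings. One can ask for strict inverses, and obtain the \emph{$(\omega,n)$-categories}. These are the objects used in higher rewriting \cite{GM}. They carry a model structure of their own \cite{AM,AL}, and for $n=0$ they are equivalent to crossed complexes \cite{BH}. Alternatively, one can ask for inverses up to higher cells, which have inverses up to higher cells, and so on without end. We call the resulting $\omega$-categories \emph{$n$-reversible}. Only this second condition is invariant under weak equivalences, and it is the one that the marked model structures of Henry and Loubaton \cite{HL} are designed to capture. It is also harder to work with, since making a single cell coherently weakly invertible already takes generators in every dimension \cite{HLOR}.

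Whether the two readings agree is an old question for $n=0$. Kapranov and Voevodsky \cite{KV} introduced weak inverses in the belief that they would make strict $\omega$-categories model all homotopy types. Simpson \cite{Simpson} showed that the $2$-sphere is still missed. Ara \cite[\S6]{Ara} related every simply connected $3$-groupoid with weak inverses to a strict one by a pseudofunctor, and asked whether weak inverses model \emph{any} homotopy type that strict inverses do not \cite[Introduction and \S7]{Ara}. For $n\ge1$ we know of no earlier comparison.

We settle the problem for every $n$. It is natural to allow a second parameter $m$, the dimension above which the inverses are to be made strict.

\begin{unnumberedtheorem}
For integers $0\le n\le m$, the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item Every $n$-reversible $\omega$-category is weakly equivalent to an $(\omega,m)$-category.
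\item The inclusion of the $n$-reversible $(\omega,m)$-categories into the $n$-reversible $\omega$-categories is an equivalence of homotopy theories.
\item Either $n=0$ or $m\ge n+2$.
\end{enumerate}
\end{unnumberedtheorem}

This is Theorem~\ref{main}, and Corollary~\ref{finite} gives the answer in each finite dimension. The case $n=m=0$ answers Ara's question in the negative. The case $m=n+2$ says that the infinite tower of weak inverses can always be cut off after two steps. For this it suffices to invert the cells above dimension $n+2$ formally, and no resolution is needed.

For $n\ge1$ neither of the two remaining steps can be removed. When $n=1$ the obstructions are invariants of the underlying $(\infty,1)$-category (Theorem~\ref{negative}). So the classes of $(\infty,1)$-categories presented by $1$-reversible $(\omega,m)$-categories increase strictly for $m=1,2,3$, and are constant from then on.

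The same obstructions show that $(\omega,n)$-categories do not form a full subcategory of the homotopy category of $\omega$-categories when $n\ge1$. Loop-freeness does not prevent the phenomenon: there is a finite strong Steiner $3$-category which acquires polygraphic cohomology in degree $5$ when its $2$-cells and $3$-cells are strictly inverted (Theorem~\ref{cohomology}).

The positive results rest on a reduction to commutative monoids. In the simply connected case this is the Eckmann--Hilton argument used in \cite{Simpson,Ara}. We combine it with a globular analog of Quillen's group completion theorem for simplicial monoids \cite{Quillen}. The counterexamples are built from the classical projective representation of $\Z^2$ by Pauli matrices. The first one borrows Rees's matrix construction from semigroup theory \cite{Rees}, and the second uses a state sum for diagrams of cups and caps.

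In Section~\ref{sec:recollection} we collect the background. Section~\ref{sec:linear} contains the strictification results, and Section~\ref{sec:homological} the obstructions, leading up to the main theorem.

\section{Recollection of the homotopy theory of \pdfomega-categories}
\label{sec:recollection}

This section fixes the notation and states the results that we take from the literature. All $\omega$-categories and $\omega$-functors are strict.

\subsection{\pdfomega-categories}

We follow the notation of \cite{AGOR}. An $\omega$-category $\cC$ has sets of cells $\cC_q$, sources and targets $s_p,t_p$, and compositions $*_p$. We write $s,t$ for the source and target of codimension one, and we identify a cell with its iterated identities in formulas. It will be convenient to write
\[x\cdot y:=y*_0x.\]
The truncation $\varpi_q\cC\subseteq\cC$ discards the non-trivial cells above dimension $q$. The $q$-disk and its boundary are $\cD[q]$ and $\cS[q-1]$. We call an $\omega$-category \emph{free} if it is freely generated by a polygraph.

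For parallel $q$-cells $f,g$, we denote by $\cC(f,g)$ the $\omega$-category whose objects are the $(q+1)$-cells $f\to g$. In this way $\omega$-categories are the categories enriched in $(\omegacat,\times)$. \emph{Natural transformations} are meant in the enriched sense, so they are $\omega$-functors $\cC\times\cD[1]\to\cC'$.

A monoid $M$ in $\omegacat$ gives an $\omega$-category $BM$ with one object, and the construction can be iterated if $M$ is commutative. By the Eckmann--Hilton argument, $\cC(\id_a,\id_a)$ is a commutative monoid for each object $a$, and the $\omega$-categories with one object and one $1$-cell are those of the form $B^2M$.

\subsection{Reversible cells and weak equivalences}

\begin{defn}[\cite{LMW}]
The \emph{reversible} cells of $\cC$ form the largest set $R$ of cells of positive dimension with the following property: for each $q$-cell $u\colon x\to y$ in $R$ there are cells
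\[\bar u\colon y\to x,\qquad \bar u*_{q-1}u\to\id_x,\qquad u*_{q-1}\bar u\to\id_y\]
in $R$. We call $\bar u$ a \emph{reverse} of $u$, and we write $x\sim y$ if there is a reversible cell $x\to y$. A $q$-cell is \emph{invertible} if it has a strict inverse for $*_{q-1}$.
\end{defn}

\begin{defn}
An $\omega$-category is \emph{$n$-reversible} if its cells of dimension $>n$ are reversible. It is an \emph{$(\omega,n)$-category} if they are invertible, and a \emph{$(d,n)$-category} if it is moreover a $d$-category. An \emph{$\omega$-groupoid} is an $(\omega,0)$-category.
\end{defn}

The $0$-reversible $\omega$-categories are the $\omega$-groupoids of Kapranov and Voevodsky, called \emph{quasi-strict} in \cite[\S6]{Ara}.

\begin{defn}[\cite{LMW}]
An $\omega$-functor $F\colon\cC\to\cC'$ is a \emph{weak equivalence} if $F$, and each induced $\omega$-functor $\cC(f,g)\to\cC'(Ff,Fg)$, is surjective on objects up to $\sim$. It is a \emph{trivial fibration} if it has the right lifting property with respect to all the inclusions $\cS[q-1]\to\cD[q]$. If this holds for $q\le k$, we call $F$ a \emph{trivial fibration up to dimension $k$}.
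\end{defn}

\begin{notn}
We write $L_m$ for the left adjoint to the inclusion of $(\omega,m)$-categories into $\omegacat$, and $\eta\colon\cC\to L_m\cC$ for the unit.
\end{notn}

\begin{thm}[{\cite{LMW}, \cite{AM}, \cite[\S6]{AL}}]
\label{folk}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item These weak equivalences and trivial fibrations belong to a cofibrantly generated model structure on $\omegacat$. All objects are fibrant, and free $\omega$-categories are cofibrant.
\item (Division lemma.) If $u\colon b\to c$ is a reversible $1$-cell, then composition with $u$ gives weak equivalences $\cC(a,b)\to\cC(a,c)$ and $\cC(c,a)\to\cC(b,a)$.
\item The $(\omega,m)$-categories carry a model structure whose weak equivalences and fibrations are detected in $\omegacat$. In particular $L_m$ is left Quillen, and so preserves weak equivalences between cofibrant objects.
\end{enumerate}
\end{thm}

\begin{rmk}
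\label{spans}
Weak equivalences have the two-out-of-six property: if $GF$ and $HG$ are weak equivalences, then so are $F$, $G$ and $H$. Since all objects are fibrant, two weakly equivalent $\omega$-categories are joined by a span of trivial fibrations. A trivial fibration is surjective on cells, and it reflects reversibility, because reverses and their witnesses can be lifted. Hence $n$-reversibility is invariant under weak equivalence.
\end{rmk}

A functor preserving weak equivalences will be called an \emph{equivalence of homotopy theories} if it has an inverse up to zigzags of natural weak equivalences, which also preserves weak equivalences. It then induces an equivalence of homotopy categories and of simplicial localizations.

\subsection{Homotopy groups}

Let $\cC$ be $0$-reversible, so that $x\sim y$ as soon as there is a cell $x\to y$. Put
\[\pi_0(\cC,a)=\pi_0\cC=\cC_0/{\sim},\qquad \pi_{q+1}(\cC,a)=\pi_q(\cC(a,a),\id_a).\]
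For $q\ge1$, the set $\pi_q(\cC,a)$ is a group under $*_{q-1}$. The objects of $\cC$ and the classes of $1$-cells form a groupoid $\Pi_1\cC$. We say that $\cC$ is \emph{simply connected} if $\Pi_1\cC$ is equivalent to the point. The following criterion is well known; compare \cite{Simpson} and \cite[\S2]{Ara}.

\begin{lem}
\label{criterion}
An $\omega$-functor $F\colon\cC\to\cC'$ between $0$-reversible $\omega$-categories is a weak equivalence if and only if it is bijective on $\pi_0$ and on all the $\pi_q(-,a)$.
\end{lem}

\begin{proof}
A weak equivalence is bijective on $\pi_0$ and induces weak equivalences on homs, so the condition is necessary. Conversely, assume the condition. If $\cC(a,b)$ is empty, so is $\cC'(Fa,Fb)$. For every $u\colon a\to b$ and $q\ge0$, the division lemma identifies $\pi_q(\cC(a,b),u)$ with $\pi_{q+1}(\cC,a)$, compatibly with $F$. So each $\cC(a,b)\to\cC'(Fa,Fb)$ satisfies the condition again. By induction, all the $\omega$-functors $\cC(f,g)\to\cC'(Ff,Fg)$ are surjective on $\pi_0$.
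\end{proof}

\subsection{Steiner's linearization and Street's nerve}

The chain complex $\lambda\cC$ is generated in degree $q$ by symbols $[x]$, for $x\in\cC_q$, subject to $[x*_py]=[x]+[y]$. Its differential is $\partial[x]=[tx]-[sx]$. A \emph{resolution} of $\cC$ is a trivial fibration $\cQ\to\cC$ with $\cQ$ free. The \emph{polygraphic cohomology}
\[H^*_{\pol}(\cC;\Z/2):=H^*(\lambda\cQ;\Z/2)\]
does not depend on the resolution, and is a functor on the homotopy category $\Ho(\omegacat)$ \cite{Metayer,GuettaHomology}.

\begin{thm}[\cite{AGOR}]
\label{agor}
An $\omega$-category is a strong Steiner $\omega$-category if and only if it is free and its generators admit a partial order with the following property. For each generator $e$ and each $p<\dim e$, the $p$-dimensional generators occurring in $s_p(e)$ lie below $e$, and those occurring in $t_p(e)$ lie above $e$.
\end{thm}

The \emph{Street nerve} $N\cC$ has as $q$-simplices the $\omega$-functors from the oriental $\cO[q]$ to $\cC$. It preserves products and extends the nerve of categories. For an abelian group $\pi$, the simplicial set $NB^2\pi$ is the standard $K(\pi,2)$. The oriental $\cO[q]$ is free on the faces of $\Delta[q]$ \cite{Street,Steiner}, so the left adjoint of $N$ takes $\partial\Delta[q]\to\Delta[q]$ to a pushout of $\cS[q-1]\to\cD[q]$. We write
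\[H_*(\cC):=H_*(N\cC;\Z).\]

\begin{lem}
\label{nerve}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The functor $N$ takes weak equivalences to weak homotopy equivalences.
\item A trivial fibration up to dimension $2$ induces an isomorphism on $H_1$.
\item If $\cC$ is $0$-reversible, the fundamental groupoid of $N\cC$ is $\Pi_1\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
The nerve of a trivial fibration up to dimension $k$ has the right lifting property with respect to $\partial\Delta[q]\to\Delta[q]$ for $q\le k$. It therefore becomes a trivial Kan fibration after attaching simplices of dimension $>k$ to its source, which gives (2). Likewise $N$ preserves trivial fibrations, and (1) follows from Ken Brown's lemma. For (3), the fundamental groupoid is generated by the $1$-cells, with a relation $h=f\cdot g$ whenever there is a $2$-cell $h\to f\cdot g$.
\end{proof}

\section{A linear take on weak inverses}
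\label{sec:linear}

In this section we prove the two strictification results, Theorems~\ref{high} and~\ref{groupoid}. Both are deduced from the fact that, in a commutative monoid, weak inverses can be replaced by formal differences.

\subsection{Strict localization}

\begin{lem}
\label{products}
Each $L_m$ preserves finite products, and $\eta$ is bijective on objects. For $m\ge1$, the $\omega$-category $L_m\cC$ is obtained by applying $L_{m-1}$ to each $\cC(a,b)$.
\end{lem}

\begin{proof}
We start with $m=0$. The functor $\varpi_1$ from $\omegacat$ to categories has a right adjoint, which inserts exactly one $2$-cell between any two parallel arrows. This right adjoint takes groupoids to $\omega$-groupoids. Hence $\varpi_1L_0\cC$ is the groupoid completion of $\varpi_1\cC$. In particular it has the same objects.

Recall from \cite[\S1.4]{Kelly} that an enriched functor $F\colon\cC\times\cE\to\cT$ amounts to partial functors $F(a,-)$ and $F(-,b)$ that agree on objects and satisfy
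\begin{equation}
\label{bifunctor}
F(x,b)\cdot F(a',y)=F(a,y)\cdot F(x,b')
\end{equation}
on each $\cC(a,a')\times\cE(b,b')$. In particular an $\omega$-functor on a product is determined by its partial functors. Applying this to the two sides of \eqref{bifunctor}, we see that the equation need only be checked when $x$ is a $1$-cell of $\cC$ or $y$ is a $1$-cell of $\cE$.

Let $\cT$ be an $\omega$-groupoid. The partial functors of $F$ extend uniquely to $L_0\cC$ and $L_0\cE$. For a $1$-cell $y$, equation \eqref{bifunctor} says that $F(-,b')$ is the conjugate of $F(-,b)$ by the invertible $1$-cells $F(a,y)$. If $y$ comes from $\cE$, this equality of $\omega$-functors holds on $\cC$, hence on $L_0\cC$. The $1$-cells $y$ for which it holds are closed under composition and inversion, so it holds for all $1$-cells of $L_0\cE$. The case of a $1$-cell $x$ is symmetric. Thus $F$ extends uniquely to $L_0\cC\times L_0\cE$, and $L_0$ preserves finite products.

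Finally, $(\omega,m)$-categories are the categories enriched in $(\omega,m-1)$-categories. A reflection that preserves finite products induces, hom by hom, a reflection on enriched categories that again preserves finite products. The lemma follows by induction.
\end{proof}

\subsection{Group completion}

Let $M$ be a commutative monoid in $\omegacat$, written additively. If $e=s_px=t_py$, then
\begin{equation}
\label{linear}
(x*_py)+e=(x+e)*_p(y+e)=(x+e)*_p(e+y)=x+y.
\end{equation}
Let $M^{\gp}_q$ be the group completion of $M_q$. These groups form a reflexive globular abelian group. Like any such object, it is an $\omega$-groupoid for the compositions $x*_py=x+y-s_px$, the inverse of $x$ being $sx+tx-x$ \cite{Bourn}. By \eqref{linear}, the map $M\to M^{\gp}$ is an $\omega$-functor, and it is universal among monoid morphisms from $M$ to commutative monoids in $\omegacat$ that are groups in each dimension.

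\begin{defn}
A \emph{Picard monoid} is a commutative monoid $M$ in $\omegacat$ such that $M$ is $0$-reversible and $\pi_0M$ is a group. Equivalently, $BM$ is $0$-reversible.
\end{defn}

\begin{lem}
\label{shear}
Let $M$ be a Picard monoid and $y$ a $q$-cell. Then $a\mapsto a+y$ induces a bijection from $\pi_q(M,0)$ to the set $\Pi$ of $\sim$-classes of $q$-cells parallel to $y$.
\end{lem}

\begin{proof}
This is clear for $q=0$. Consider the shear $(x,y)\mapsto(x+y,y)$ of $M\times M$. It is bijective on $\pi_0$. On $\pi_r$ at a base point $(a,b)$, for $r\ge1$, it is given by
\[(x,y)\longmapsto\bigl((x+b)*_{r-1}(a+y),\,y\bigr).\]
Translation by $b$ is a weak equivalence, by the division lemma in $BM$, so this map is bijective. By Lemma~\ref{criterion} the shear is a weak equivalence. It therefore induces a bijection on classes of $q$-cells from $(0,sy)$ to $(0,ty)$. This bijection is the map $\pi_q(M,0)\times\Pi\to\Pi\times\Pi$ given by $(a,y')\mapsto(a+y',y')$.
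\end{proof}

\begin{prop}
\label{completion}
For a Picard monoid $M$, the $\omega$-functor $M\to M^{\gp}$ is a weak equivalence.
\end{prop}

\begin{proof}
Translations by objects are weak equivalences on both sides. By Lemma~\ref{criterion} it suffices to show that $\pi_q(M,0)\to\pi_q(M^{\gp},0)$ is bijective for $q\ge0$.

Represent an element of the target by $x-y$, with $x,y\in M_q$. If $q>0$, then $sx=sy$ and $tx=ty$ in $M^{\gp}_{q-1}$. After adding one suitable $(q-1)$-cell to both $x$ and $y$, we may thus assume that they are parallel in $M$. By Lemma~\ref{shear} we have $x\sim a+y$ for some $a$ representing an element of $\pi_q(M,0)$. Then $x-y\sim a$ in $M^{\gp}$, which proves surjectivity.

Now let $a,a'$ represent elements of $\pi_q(M,0)$, and let $x-y\colon a\to a'$ be a $(q+1)$-cell of $M^{\gp}$. There is $c\in M_q$ such that $a+sy+c=sx+c$ and $a'+ty+c=tx+c$. In $M$ we obtain
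\[a+(sy+c)=sx+c\sim tx+c=a'+ty+c\sim a'+(sy+c).\]
Lemma~\ref{shear} gives $a\sim a'$, which proves injectivity.
\end{proof}

\begin{cor}
\label{picard}
For a Picard monoid $M$, the unit $M\to L_0M$ is a weak equivalence.
\end{cor}

\begin{proof}
By Lemma~\ref{products}, $L_0M$ is a commutative monoid, and it is the universal commutative monoid in $\omega$-groupoids under $M$. Hence $(L_0M)^{\gp}\cong M^{\gp}$. It has the same objects as $M$, so it is a Picard monoid. In $M\to L_0M\to M^{\gp}$, the second arrow and the composite are weak equivalences by Proposition~\ref{completion}.
\end{proof}

\begin{rmk}
By \eqref{linear} we have $(\lambda B^2M)_{q+2}\cong M_q^{\gp}/M_{q-1}^{\gp}$, with $M^{\gp}_{-1}=0$. This is the chain complex that corresponds to $M^{\gp}$ in \cite{Bourn}. So Proposition~\ref{completion} says that Steiner's linearization computes the homotopy groups of $B^2M$, with no freeness hypothesis.
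\end{rmk}

\subsection{Inverses in high dimensions}

Two dimensions of weak inverses are enough to carry any hom to a commutative monoid. We need to know that this transport survives strict localization.

\begin{defn}
An $\omega$-functor $F$ is an \emph{$L_0$-equivalence} if $L_0F$ is a weak equivalence.
\end{defn}

The $L_0$-equivalences have the two-out-of-six property. By Lemma~\ref{products}, $L_0$ turns a natural transformation $F\Rightarrow G$ into a natural isomorphism. In that situation $F$ is an $L_0$-equivalence if and only if $G$ is.

\begin{lem}
\label{whisker}
Let $\cC$ be $0$-reversible and let $u\colon b\to c$ be a $1$-cell. The following $\omega$-functors, given by composition with $u$, are both weak equivalences and $L_0$-equivalences:
\begin{enumerate}[leftmargin=*]
\item $\cC(a,b)\to\cC(a,c)$ and $\cC(c,a)\to\cC(b,a)$, for every object $a$;
\item $\Phi_u\colon\cC(f,g)\to\cC(f\cdot u,g\cdot u)$, for all $1$-cells $f,g\colon a\to b$.
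\end{enumerate}
\end{lem}

\begin{proof}
They are weak equivalences by the division lemma, since the $\omega$-functors in (2) are induced on homs by those in (1).

Choose a reverse $\bar u$ and $2$-cells $u\cdot\bar u\to\id_b$ and $\bar u\cdot u\to\id_c$. These give natural transformations from composition with $u\cdot\bar u$, and with $\bar u\cdot u$, to the identity. By two-out-of-six, the $\omega$-functors in (1) are $L_0$-equivalences.

For (2), let $\gamma\colon v\to v'$ be a $2$-cell between $1$-cells $b\to c'$. The interchange law gives
\[(g\cdot\gamma)*_1\Phi_v(y)=\Phi_{v'}(y)*_1(f\cdot\gamma)\]
for all cells $y$ of $\cC(f,g)$. By (1), applied in $\cC(a,c')$, composition with $g\cdot\gamma$ and with $f\cdot\gamma$ are $L_0$-equivalences. So $\Phi_v$ is an $L_0$-equivalence if and only if $\Phi_{v'}$ is. Hence $\Phi_{\bar u}\Phi_u=\Phi_{u\cdot\bar u}$ on $\cC(f,g)$ and $\Phi_u\Phi_{\bar u}=\Phi_{\bar u\cdot u}$ on $\cC(f\cdot u,g\cdot u)$ are $L_0$-equivalences. We conclude by two-out-of-six again.
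\end{proof}

\begin{thm}
\label{high}
If $\cC$ is $n$-reversible and $m\ge n+2$, then $\eta\colon\cC\to L_m\cC$ is a weak equivalence.
\end{thm}

\begin{proof}
We may assume $m=n+2$. By Lemma~\ref{products} we may pass to homs $n$ times, and so assume $n=0$. By the same lemma, it remains to show that $\cC(f,g)\to L_0\cC(f,g)$ is a weak equivalence for all $1$-cells $f,g\colon a\to b$.

This is clear if $\cC(f,g)$ is empty. Otherwise $f\sim g$, so there are $2$-cells $\id_a\to f\cdot\bar f$ and $g\cdot\bar f\to\id_a$. Composition with them gives the second arrow in
\[\cC(f,g)\xrightarrow{\ \Phi_{\bar f}\ }\cC(f\cdot\bar f,g\cdot\bar f)\longrightarrow\cC(\id_a,\id_a)=:M.\]
By Lemma~\ref{whisker}, applied to $\cC$ and to $\cC(a,a)$, the composite is both a weak equivalence and an $L_0$-equivalence. As $M$ is a Picard monoid, the result follows from Corollary~\ref{picard} and the naturality of $\eta$.
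\end{proof}

\subsection{Inverses in \pdfomega-groupoids}

When $n=0$, the last two dimensions can be treated by passing to universal covers.

\begin{const}
Let $\pi$ be a group and let $\cC\to B\pi$ be an $\omega$-functor. It decomposes each hom as $\cC(a,b)=\coprod_{h\in\pi}\cC(a,b)_h$. The \emph{cover} $\widetilde\cC$ has set of objects $\cC_0\times\pi$ and homs
\[\widetilde\cC\bigl((a,g),(b,g')\bigr)=\cC(a,b)_{g^{-1}g'}.\]
\end{const}

The first part of the next lemma is also a case of Guetta's theorem on discrete Conduch\'e $\omega$-functors \cite{GuettaConduche}. Note that $\cC\to B\pi$ extends uniquely to $L_m\cC$.

\begin{lem}
\label{cover}
If $\cC$ is cofibrant, so is $\widetilde\cC$. For every $m$, the cover of $\eta\colon\cC\to L_m\cC$ is the unit $\widetilde\cC\to L_m\widetilde\cC$.
\end{lem}

\begin{proof}
The functor $\cC\mapsto\widetilde\cC$ from $\omegacat/B\pi$ to $\omegacat$ has a right adjoint $R$. The objects of $R\cT$ are the functions $u\colon\pi\to\cT_0$, its homs are given by
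\[(R\cT)(u,v)_h=\prod_{g\in\pi}\cT\bigl(u(g),v(gh)\bigr),\]
and the composite of $(x_g)$, lying over $h$, with $(y_g)$ is $(x_g\cdot y_{gh})$.

A trivial fibration is an $\omega$-functor that is surjective on objects and a trivial fibration on homs. So $R$ preserves trivial fibrations, which gives the first claim. Both $R$ and the cover preserve $(\omega,m)$-categories. Therefore, for an $(\omega,m)$-category $\cT$,
\[\omegacat\bigl(\widetilde{L_m\cC},\cT\bigr)\cong(\omegacat/B\pi)(L_m\cC,R\cT)\cong(\omegacat/B\pi)(\cC,R\cT)\cong\omegacat(\widetilde\cC,\cT),\]
which gives the second.
\end{proof}

\begin{thm}
\label{groupoid}
If $\cC$ is cofibrant and $0$-reversible, then $\eta\colon\cC\to L_m\cC$ is a weak equivalence for every $m\ge0$.
\end{thm}

\begin{proof}
By Theorem~\ref{high} we may assume $m\le1$.

Suppose first that $\cC$ is simply connected, and choose an object $a$. The inclusion $B^2\cC(\id_a,\id_a)\to\cC$ is a weak equivalence by Lemma~\ref{criterion}. Its source has a resolution obtained from the point by attaching cells of dimension at least $2$. We get a weak equivalence $B^2M\to\cC$ between cofibrant objects, where $M$ is a Picard monoid. As $L_m$ preserves this weak equivalence, we may assume $\cC=B^2M$.

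An $\omega$-functor from $B^2M$ to an $(\omega,m)$-category $\cT$ consists of an object $b$ and a monoid morphism $M\to\cT(\id_b,\id_b)$. The latter monoid is a group in dimension $0$, because $2$-cells of $\cT$ are invertible. It is then a group in each dimension by induction, since \eqref{linear} gives $x+x^{-1}=sx+tx$. Hence $L_mB^2M=B^2M^{\gp}$, and Proposition~\ref{completion} applies.

In general, $L_m$ commutes with coproducts, and the connected components of $\cC$ are retracts of $\cC$. So we may assume that $\cC$ is connected. Choose an equivalence $\Pi_1\cC\to B\pi$ with $\pi$ a group. For the resulting $\omega$-functor $\cC\to B\pi$, each $\cC(a,b)_h$ is a single connected component of $\cC(a,b)$. Thus $\widetilde\cC$ is $0$-reversible and simply connected. By Lemma~\ref{cover} and the first case, the cover of $\eta$ is a weak equivalence. It follows that each $\cC(a,b)_h\to(L_m\cC)(a,b)_h$ is a weak equivalence. Since $\eta$ is bijective on objects, it is a weak equivalence.
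\end{proof}

We obtain the answer to Ara's question.

\begin{cor}
\label{ara}
Every $0$-reversible $\omega$-category is weakly equivalent to an $\omega$-groupoid. Consequently, under any realization functor that preserves weak equivalences, the $\omega$-groupoids of Kapranov and Voevodsky model exactly the same homotopy types as strict $\omega$-groupoids.
\end{cor}

\begin{proof}
For a resolution $\cQ\to\cC$, use the zigzag $\cC\leftarrow\cQ\to L_0\cQ$.
\end{proof}

\section{A homological take on weak inverses}
\label{sec:homological}

One might hope to apply Corollary~\ref{ara} to each hom of a $1$-reversible $\omega$-category. But resolutions do not commute with products, so the composition may be lost. We show in this section that the loss is unavoidable, and conclude with Theorem~\ref{main}.

\subsection{Constraints imposed by strict inverses}

\begin{notn}
For a $1$-reversible $\omega$-category $\cC$, let $N_*\cC$ be the simplicial category with the same objects and with homs $N\cC(a,b)$. We regard it as the $(\infty,1)$-category presented by $\cC$. By Lemma~\ref{nerve}, $N_*$ takes weak equivalences to Dwyer--Kan equivalences. Composition and the cross product give associative products
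\[H_i(\cC(a,b))\otimes H_j(\cC(b,c))\longrightarrow H_{i+j}(\cC(a,c)).\]
A $2$-cell $\alpha\colon f\to f$, where $f\colon a\to b$, has a class $\cl\alpha\in H_1(\cC(a,b))$. These classes generate $H_1(\cC(a,b))$, by Lemma~\ref{nerve}(3).
\end{notn}

Let $\alpha_1,\dots,\alpha_k$ be such $2$-cells, composable along objects $a_0,\dots,a_k$. They define a functor
\begin{equation}
\label{torus}
B\mathbb N^k\longrightarrow\varpi_1\bigl(\cC(a_0,a_k)\bigr),\qquad(i_1,\dots,i_k)\longmapsto\alpha_1^{i_1}\cdot\ldots\cdot\alpha_k^{i_k},
\end{equation}
where powers are taken for $*_1$. By the shuffle formula, $\cl{\alpha_1}\cdots\cl{\alpha_k}$ is represented by the image of the cycle
\[\tau_k=\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\,[u_{\sigma(1)}|\cdots|u_{\sigma(k)}],\]
where $u_1,\dots,u_k$ is the basis of $\mathbb N^k$.

\begin{lem}
\label{constraint2}
Let $\cC$ be $1$-reversible, with all $2$-cells invertible. Let $p\colon a\to b$ and $q\colon b\to a$ be $1$-cells such that $p\cdot q\sim\id_a$. For all $2$-cells $\alpha\colon p\to p$ and $\beta\colon q\to q$, the class $\cl\alpha\cl\beta$ is a product of two elements of $H_1(\cC(a,a))$.
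\end{lem}

\begin{proof}
Choose a $2$-cell $r\colon p\cdot q\to\id_a$, and put
\[\alpha'=r*_1(\alpha\cdot q)*_1r^{-1},\qquad\beta'=r*_1(p\cdot\beta)*_1r^{-1}.\]
These are endomorphisms of $\id_a$, so the interchange law gives
\[\alpha'^{\,i}\cdot\beta'^{\,j}=\alpha'^{\,i}*_1\beta'^{\,j}=r*_1(\alpha^i\cdot\beta^j)*_1r^{-1}.\]
Thus the functors \eqref{torus} for $(\alpha,\beta)$ and for $(\alpha',\beta')$ are naturally isomorphic, and $\cl\alpha\cl\beta=\cl{\alpha'}\cl{\beta'}$.
\end{proof}

\begin{lem}
\label{constraint3}
Let $\cC$ be $1$-reversible, with all $3$-cells invertible. If $\cC(a_0,a_3)$ is simply connected, then the product
\[H_1(\cC(a_0,a_1))\otimes H_1(\cC(a_1,a_2))\otimes H_1(\cC(a_2,a_3))\longrightarrow H_3(\cC(a_0,a_3))\]
is zero.
\end{lem}

\begin{proof}
Put $\cE=\varpi_2(\cC(a_0,a_3))$. By \eqref{torus}, all these products come from $H_3(\cE)$. In $\cE$ any two objects are joined by a $1$-cell, and any two parallel $1$-cells by an \emph{invertible} $2$-cell. So $\cE$ is $0$-reversible and simply connected. By Lemmas~\ref{criterion} and~\ref{nerve}, $N\cE$ is weakly equivalent to $NB^2\pi=K(\pi,2)$, where $\pi=\pi_2\cE$. Finally $H_3(K(\pi,2);\Z)=0$, because the Hurewicz map $\pi_3\to H_3$ of a simply connected space is onto.
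\end{proof}

\subsection{An obstruction in dimension two}

We now build a $1$-reversible $3$-category that violates the conclusion of Lemma~\ref{constraint2}.

\begin{const}
A \emph{signed category} is a category $\cU$ with a free action of $\{\pm1\}$ on each hom-set, such that $(-\psi)\varphi=-(\psi\varphi)=\psi(-\varphi)$. It gives a $2$-category $\mathbb P\cU$ with the same objects. The $1$-cells are the orbits $\pm\varphi$. The $2$-cells are the orbits $[\varphi,\psi]=[-\varphi,-\psi]$ of pairs of parallel morphisms, with source $\pm\varphi$ and target $\pm\psi$. The compositions are
\[[\psi,\chi]*_1[\varphi,\psi]=[\varphi,\chi],\qquad[\varphi',\psi']*_0[\varphi,\psi]=[\varphi'\varphi,\psi'\psi].\]
From a $1$-cell to a parallel one there are exactly two $2$-cells, both invertible. They are exchanged by $[\varphi,\psi]\mapsto[\varphi,-\psi]$, which defines an action of the commutative monoid $B^2\{\pm1\}$ on $\mathbb P\cU$. If $\cU$ is non-empty and has no empty hom-set, then $\mathbb P\cU$ is $0$-reversible and simply connected.
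\end{const}

\begin{notn}
Let $\cZ=B\Z$ and $G=\Z^2$, with basis $g_1,g_2$. Let $V$ be the free abelian group on $e_0,e_1$, with indices read modulo $2$. For $g=(a,b)$ and $g'=(a',b')$ put
\[\rho(g)e_i=(-1)^{bi}e_{i+a},\qquad\varepsilon(g,g')=(-1)^{ba'}.\]
Then $\varepsilon$ is bimultiplicative, and
\begin{equation}
\label{pauli}
\rho(g)\rho(g')=\varepsilon(g,g')\rho(g+g'),\qquad\varepsilon(g_1,g_2)\,\varepsilon(g_2,g_1)=-1.
\end{equation}
\end{notn}

Consider the strict monoidal signed category whose objects are the integers $k\ge0$, and whose morphisms $k\to l$ are the linear maps $V^{\otimes k}\to V^{\otimes l}$ taking each basis vector to a basis vector up to sign. Applying $\mathbb P$ gives a monoid $(\cM,\otimes)$ in $2$-categories, which is $0$-reversible and simply connected. The action of $B^2\{\pm1\}$ commutes with multiplication on either side. By \eqref{pauli} there is a strict functor
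\[\mu\colon\cZ\times\cZ=BG\longrightarrow\cM,\qquad g\longmapsto(\pm\rho(g)\colon1\to1).\]

\begin{ex}
\label{X2}
The $3$-category $\cX=\cX^{(2)}$ has two objects $0,1$, and homs
\begin{align*}
\cX(0,0)&=\cM,&\cX(0,1)&=\cM\times\cZ,\\
\cX(1,0)&=\cZ\times\cM,&\cX(1,1)&=B^2\{\pm1\}\amalg(\cZ\times\cM\times\cZ).
\end{align*}
Composition over the objects $0$ and $1$ is given respectively by
\begin{align*}
(\dots,m)\cdot(m',\dots)&=(\dots,m\otimes m',\dots),\\
(\dots,m,x)\cdot(y,m',\dots)&=(\dots,m\otimes\mu(x,y)\otimes m',\dots).
\end{align*}
The summand $B^2\{\pm1\}$ contains $\id_1$, and composes by acting on itself or on the coordinate in $\cM$. Associativity follows from that of $\otimes$. All homs are $0$-reversible, so $\cX^{(2)}$ is $1$-reversible.

Using the unit of $\cM$, we view $\cZ$ inside $\cX(0,1)$ and inside $\cX(1,0)$. Let $\alpha_1$ and $\alpha_2$ be the two $2$-cells of $\cX^{(2)}$ given by the generator of $\Z$.
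\end{ex}

\begin{prop}
\label{nonzero2}
The class $\cl{\alpha_1}\cl{\alpha_2}\in H_2(\cM)$ is non-zero.
\end{prop}

\begin{proof}
Choose a representative of each $1$-cell of $\cM$, taking $\rho(g)$ for $\pm\rho(g)$. This is consistent, as $\rho(g)\ne-\rho(g')$ for all $g,g'$. A $2$-simplex of $N\cM$ whose edges have representatives $\varphi_{ij}$ is a $2$-cell $[\varphi_{02},\,c\,\varphi_{12}\varphi_{01}]$, for a unique sign $c$. The equation expressed by a $3$-simplex reads $c_{012}c_{023}=c_{123}c_{013}$. So $c$ is a $2$-cocycle with values in $\{\pm1\}$. Its pullback along $\mu$ is $(g,g')\mapsto\varepsilon(g',g)$. By \eqref{pauli}, it takes the value $-1$ on the image of $\tau_2$.
\end{proof}

\subsection{An obstruction in dimension three}

To violate the conclusion of Lemma~\ref{constraint3}, we realize the $3$-cocycle of $\Z\times G$ obtained by multiplying $\varepsilon$ with the generator of $H^1(\Z)$. The generator $t$ of the new factor $\Z$ has to be weakly invertible. This brings in cups and caps, and hence closed loops, which would evaluate to the traces of the $\rho(g)$. These traces can vanish, and signs do not act freely on zero. We repair this with a third basis vector $e_\star$, whose effect on signs is compensated by a parity index $j$.

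\begin{const}
Let $W$ be the free monoid on two letters $t,\bar t$, with unit $\varnothing$, and let $\ell(w)$ be the length of a word $w$. A \emph{state} $\xi$ of $w$ is a labeling of its letters by elements of $\{0,1,\star\}$. We write $|\xi|\in\Z/2$ for the parity of the number of labels $\star$.

Let $\cV$ be the following category with set of objects $W$. A morphism $\varphi\colon w\to w'$ is a pair $(\varphi_j)_{j\in\Z/2}$ of matrices over the polynomial ring $\Z[z]$. Their entries $\varphi_j(\xi',\xi)$ are indexed by states $\xi'$ of $w'$ and $\xi$ of $w$, and vanish unless $|\xi|=|\xi'|$. Composition is the matrix product, for each $j$. We define a tensor product by concatenation on objects and by
\[(\varphi\otimes\psi)_j(\xi'\zeta',\xi\zeta)=\varphi_{j+|\zeta|}(\xi',\xi)\,\psi_j(\zeta',\zeta).\]
It is functorial because morphisms preserve parity, and associative because parity is additive. So $\cV$ is a strict monoidal category.
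\end{const}

We describe matrices as linear maps, with basis vectors $e_0,e_1,e_\star$ for each letter and dual basis $e_0^*,e_1^*,e_\star^*$.

\begin{defn}
The following morphisms of $\cV$ are \emph{elementary}. Only those of the first kind depend on $j$.
\begin{itemize}[leftmargin=*]
\item \emph{Signs}: the endomorphisms of $\varnothing$ given by a function $\Z/2\to\{\pm1\}$.
\item \emph{Twists}: the endomorphisms $\rho(g)$ of $t$ and of $\bar t$, extended by $\rho(g)e_\star=e_\star$.
\item \emph{Cups} $\varnothing\to t\bar t$ and $\varnothing\to\bar tt$, given by $e_0\otimes e_0+e_1\otimes e_1+z\,e_\star\otimes e_\star$.
\item \emph{Caps} $t\bar t\to\varnothing$ and $\bar tt\to\varnothing$, given by $e_0^*\otimes e_0^*+e_1^*\otimes e_1^*+e_\star^*\otimes e_\star^*$.
\item \emph{Starts} $\varnothing\to t$ and $\bar t\to\varnothing$, given by $e_0$ and $e_0^*$.
\item \emph{Stops} $t\to\varnothing$ and $\varnothing\to\bar t$, given by $e_0^*+e_1^*$ and $e_0+e_1$.
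\end{itemize}
Let $\cU\subseteq\cV$ be the monoidal subcategory, on all objects, generated by the elementary morphisms. Let $\cU'\subseteq\cU$ be the one generated by the cups and caps.
\end{defn}

\begin{lem}
\label{statesum}
No morphism of $\cU$ is zero. Hence $\cU$ is a signed category. None of its hom-sets is empty.
\end{lem}

\begin{proof}
Starts and stops create and remove arbitrary letters, which gives the last claim. Write a morphism $\varphi$ of $\cU$ as a composite $w_0\to w_1\to\dots\to w_r$ of layers $1\otimes\chi\otimes1$, with $\chi$ elementary. Form a graph whose vertices are the letters of all the $w_i$. Join a letter of $w_{i-1}$ to the corresponding letter of $w_i$ if the layer leaves it alone or twists it, and join the two letters of each cup and each cap. Orient the letters $t$ in the direction of increasing $i$, and the letters $\bar t$ in the other direction. The components of the graph are then oriented circles and oriented arcs. Every circle contains a cup. Every arc begins at a start or at a letter of $w_0$ or $w_r$.

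An entry of $\varphi_0$ is a sum over the labelings of all vertices by $\{0,1,\star\}$ that extend given states of $w_0$ and $w_r$. A labeling contributes a non-zero term exactly when it satisfies these conditions:
\begin{itemize}[leftmargin=*]
\item the labels at the two ends of each edge correspond under a prescribed permutation of $\{0,1,\star\}$, which fixes $\star$;
\item the label at each start is $0$, and the label at each stop is not $\star$.
\end{itemize}
The term is then $\pm z^e$, where $e$ is the number of cups labeled $\star$.

Label all circles by $\star$, label the first letter of each arc by $0$, and propagate along the arcs. This labeling satisfies the conditions. Any other labeling that satisfies them, and has the same states on $w_0$ and $w_r$, agrees with it at the beginning of each arc, hence on each arc. It must therefore avoid $\star$ on some circle, and its term has smaller degree in $z$. So the corresponding entry of $\varphi_0$ is a polynomial with leading coefficient $\pm1$.
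\end{proof}

\begin{notn}
Let $\rho_w(g)=\rho(g)^{\otimes\ell(w)}\colon w\to w$, and let $\delta(g,g')$ be the sign $j\mapsto\varepsilon(g,g')^j$. Let $\Gamma$ be the product monoid $W\times G$. For $x=(w,g)$ and $x'=(w',g')$ in $\Gamma$, define an automorphism of $ww'$ in $\cU$ by
\[J_{x,x'}=1_w\otimes\rho_{w'}(g)\otimes\delta(g,g').\]
It is the identity if $x$ or $x'$ is the unit.
\end{notn}

\begin{lem}
\label{associator}
For $x=(w,g)$, $x'=(w',g')$ and $x''=(w'',g'')$ we have
\[J_{x,x'x''}\,(1\otimes J_{x',x''})=\kappa(x,x',x'')\,J_{xx',x''}\,(J_{x,x'}\otimes1),\]
where $\kappa(x,x',x'')=\varepsilon(g,g')^{\ell(w'')}$.
\end{lem}

\begin{proof}
Put $\varepsilon=\varepsilon(g,g')$ and $\delta=\delta(g,g')$. On a state $\xi$ of $w''$, the matrices $\rho_{w''}(g)\rho_{w''}(g')$ and $\rho_{w''}(g+g')$ differ by one factor $\varepsilon$ for each label other than $\star$, that is, by $\varepsilon^{\ell(w'')+|\xi|}$. The morphism $\delta\otimes1_{w''}\otimes\delta$ acts on $\xi$ by $\varepsilon^{j+|\xi|}\varepsilon^j=\varepsilon^{|\xi|}$. Therefore
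\[\rho_{w''}(g)\rho_{w''}(g')=\varepsilon^{\ell(w'')}\,\delta\otimes\rho_{w''}(g+g')\otimes\delta.\]
The two composites to be compared are
\begin{align*}
J_{x,x'x''}(1\otimes J_{x',x''})&=1_w\otimes\rho_{w'}(g)\otimes\rho_{w''}(g)\rho_{w''}(g')\otimes\delta(g,g'+g'')\delta(g',g''),\\
J_{xx',x''}(J_{x,x'}\otimes1)&=1_w\otimes\rho_{w'}(g)\otimes\delta\otimes\rho_{w''}(g+g')\otimes\delta(g+g',g'').
\end{align*}
The claim follows, since $\delta(g,g')\delta(g,g'+g'')\delta(g',g'')=\delta(g+g',g'')$.
\end{proof}

\begin{const}
Let $\cU_\Gamma$ be the signed category with set of objects $\Gamma$, in which the morphisms $(w,g)\to(w',g')$ are the morphisms $w\to w'$ of $\cU$. For $\varphi\colon x\to y$ and $\varphi'\colon x'\to y'$ put
\[\varphi\boxtimes\varphi'=J_{y,y'}(\varphi\otimes\varphi')J_{x,x'}^{-1}\colon xx'\to yy'.\]
This product is functorial and strictly unital. By Lemma~\ref{associator} it is associative up to a sign that depends only on the sources and targets. Such a sign affects both entries of a pair $[\varphi,\psi]$ in the same way. Hence
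\[[\varphi,\psi]\boxtimes[\varphi',\psi']=[\varphi\boxtimes\varphi',\psi\boxtimes\psi']\]
makes $\mathbb P\cU_\Gamma$ a strict monoid in $2$-categories. We put $\cY=B\mathbb P\cU_\Gamma$.

In the $3$-category $\cY$, any two $1$-cells are joined by a $2$-cell, and any two parallel $2$-cells by exactly two $3$-cells, which are invertible. So $\cY$ is $0$-reversible and simply connected. It carries an action of $B^3\{\pm1\}$.
\end{const}

\begin{const}
Let $\cA$ be the $3$-category obtained from $B\cU'$ by inserting exactly one $3$-cell $(\varphi,\psi)$ between any two parallel $2$-cells. Two words are joined by a morphism of $\cU'$ exactly when they have the same image under $t\mapsto1$, $\bar t\mapsto-1$. We thus get a trivial fibration $\cA\to\cZ$, and $\cA$ is $0$-reversible.

Cups and caps commute with the $\rho_w(g)$, hence so do all morphisms of $\cU'$. Consequently $\varphi\boxtimes\varphi'=\varphi\otimes\varphi'$ for morphisms $\varphi\colon(w,g)\to(v,g)$ and $\varphi'\colon(w',g')\to(v',g')$ that lie in $\cU'$. There is therefore an $\omega$-functor
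\[\mu'\colon\cA\times\cZ\times\cZ=\cA\times BG\longrightarrow\cY,\]
which is the identity of $\Gamma$ on $1$-cells and sends the $3$-cell $((\varphi,\psi),g)$ to $[\varphi,\psi]$.
\end{const}

\begin{ex}
\label{X3}
Put $\cA^1=\cA$ and $\cA^2=\cA^3=\cZ$. The $4$-category $\cX=\cX^{(3)}$ has objects $0,1,2,3$, and homs
\[\cX(a,b)=\begin{cases}\emptyset&\text{if }a>b,\\ \cY&\text{if }(a,b)=(0,3),\\ B^3\{\pm1\}\times\cA^{a+1}\times\dots\times\cA^b&\text{otherwise.}\end{cases}\]
Composition multiplies the coordinates in $B^3\{\pm1\}$ and concatenates the others. When the result should lie in $\cY$, we apply $\mu'$ to the coordinates in $\cA^1\times\cA^2\times\cA^3$, if there are any, and let $B^3\{\pm1\}$ act. This is associative, since both bracketings of a composite are given by this same rule. All homs are $0$-reversible, so $\cX^{(3)}$ is $1$-reversible. Let $\alpha_1,\alpha_2,\alpha_3$ be its $2$-cells given by $t$ in $\cA^1$ and by the generators of $\cA^2$ and $\cA^3$.
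\end{ex}

\begin{prop}
\label{nonzero3}
The class $\cl{\alpha_1}\cl{\alpha_2}\cl{\alpha_3}\in H_3(\cY)$ is non-zero.
\end{prop}

\begin{proof}
We construct a $3$-cocycle $c$ on $N\cY$ with values in $\{\pm1\}$. Choose a representative of each $2$-cell of $\cY$, taking the identity for identity cells. A $2$-simplex $\sigma$ with edges $x_{ij}\in\Gamma$ is a $2$-cell $x_{02}\to x_{01}x_{12}$. If $\varphi$ is its representative, put $\hat\sigma=J_{x_{01},x_{12}}^{-1}\varphi$, a morphism of $\cU$.

Consider a $q$-simplex, where $q$ is $3$ or $4$. Let $J$ be the iterate of the $J_{x,x'}$ for the sequence $x_{01},\dots,x_{q-1,q}$, with a fixed bracketing. By Lemma~\ref{associator}, another bracketing changes $J$ only by a sign. For a triangulation $T$ of the polygon with vertices $0,\dots,q$, let $\hat T$ be the morphism obtained by pasting the $\hat\sigma$ of its triangles in the strict monoidal category $(\cU,\otimes)$. By the definition of $\boxtimes$, pasting the same triangles in $\cY$ gives the $2$-cell $\pm J\hat T$.

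For $q=3$ there are two triangulations $T,T'$, and the $3$-cell of the simplex is $[J\hat T,\,c\,J\hat T']$ for a unique sign $c$. This defines the cochain.

For $q=4$, each of the five faces gives, after whiskering, a $3$-cell between the $2$-cells of two triangulations $T,T'$ of the pentagon. Whiskering applies the same operation to both entries of a pair, so the signs that come from rebracketing cancel. This $3$-cell is thus $[J\hat T,\,c\,J\hat T']$, where $c$ is the sign of the face. As $\cY$ is a $3$-category, the $4$-simplex says that these five $3$-cells form a commutative pentagon \cite{Street}. Hence the product of the five signs is $1$, and $c$ is a cocycle.

On the nerve of $\varpi_1\cY=B\Gamma$ all $2$-cells and $3$-cells are identities, so $\hat\sigma=J^{-1}_{x_{01},x_{12}}$. By Lemma~\ref{associator}, $c$ restricts there to $\kappa$. The class in the statement is represented by $\tau_3$ for the three commuting elements $t,g_1,g_2$ of $\Gamma$. On the six orderings of these elements, $\kappa$ is trivial unless $t$ comes last. So the value of $c$ on the class is $\varepsilon(g_1,g_2)\varepsilon(g_2,g_1)=-1$.
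\end{proof}

\begin{thm}
\label{negative}
Let $k\in\{2,3\}$, and let $\cC$ be a $1$-reversible $\omega$-category whose $k$-cells are all invertible. Then $N_*\cC$ is not Dwyer--Kan equivalent to $N_*\cX^{(k)}$. In particular, the $1$-reversible $(k+1)$-category $\cX^{(k)}$ is not weakly equivalent to any $\omega$-category whose $k$-cells are all invertible.
\end{thm}

\begin{proof}
A zigzag of Dwyer--Kan equivalences gives an equivalence of categories enriched in the homotopy category of spaces. So we could find objects of $\cC$ that have the same hom spaces, and the same products in homology, as the objects of $\cX^{(k)}$.

For $k=2$ we would get objects $a,b$ with $\cC(a,a)$ simply connected, by Lemma~\ref{nerve}(3). Then $p\cdot q\sim\id_a$ for all $p\colon a\to b$ and $q\colon b\to a$, and $H_1(\cC(a,a))=0$. By Lemma~\ref{constraint2} the product of $H_1(\cC(a,b))$ and $H_1(\cC(b,a))$ is zero, contradicting Proposition~\ref{nonzero2}. For $k=3$, Lemma~\ref{constraint3} contradicts Proposition~\ref{nonzero3} in the same way. The last assertion follows by Remark~\ref{spans}.
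\end{proof}

\begin{rmk}
The cofibrancy hypothesis in Theorem~\ref{groupoid} cannot be dropped for $m=0$ or for $m=1$. Indeed, if $\cM\to L_0\cM$ were a weak equivalence, so would be $\cX^{(2)}\to L_1\cX^{(2)}$, by Lemma~\ref{products}. Similarly, $\cY\to L_1\cY$ is not a weak equivalence.
\end{rmk}

\subsection{Strict localizations of polygraphs}

The two examples show that the homotopy theory of $(\omega,1)$-categories lacks some objects. We now use them to show that it also lacks some morphisms.

Let $\cB^{(k)}$ be the $(2,1)$-category defined like $\cX^{(k)}$, but with $\cM$, $\cY$ and $B^k\{\pm1\}$ replaced by the point and $\cA$ replaced by $\cZ$. Checking on each factor of each hom, we see that the projection $\cX^{(k)}\to\cB^{(k)}$ is a trivial fibration up to dimension $k+1$.

\begin{lem}
\label{lifting}
Let $k\in\{2,3\}$ and let $\cQ$ be free, with $H^{k+2}(\lambda\cQ;\Z/2)=0$. Then every $\omega$-functor $\cQ\to\cB^{(k)}$ lifts to $\cX^{(k)}$.
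\end{lem}

\begin{proof}
The group $\{\pm1\}$ acts simply transitively on each class of parallel $(k+1)$-cells of $\cX^{(k)}$, and $(-x)*_py=-(x*_py)=x*_p(-y)$ for all $p\le k$.

Choose a lift $F$ on $\varpi_{k+1}\cQ$, one generator at a time. For a $(k+2)$-cell $y$ of $\cQ$, define a sign $o(y)$ by $F(ty)=o(y)F(sy)$. The function $o$ is multiplicative for all compositions, and takes equal values on parallel cells. So it is a cocycle on $\lambda\cQ$, and $o=h\partial$ for some homomorphism $h\colon(\lambda\cQ)_{k+1}\to\{\pm1\}$. Replace $F(x)$ by $h([x])F(x)$ for all $(k+1)$-cells $x$. The result is again a lift on $\varpi_{k+1}\cQ$. It identifies the source and the target of each $(k+2)$-cell, so it extends to $\cQ$.
\end{proof}

\begin{ex}
Let $\cP^{(2)}$ be the free $2$-category on two objects $0,1$, two $1$-cells $p\colon0\to1$ and $q\colon1\to0$, and three $2$-cells
\[\alpha\colon p\to p,\qquad\beta\colon q\to q,\qquad r\colon p\cdot q\to\id_0.\]
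\end{ex}

\begin{ex}
Let $\cP^{(3)}$ be the free $3$-category on objects $0,1,2,3$ and the following cells, where $i=1,2,3$:
\begin{itemize}[leftmargin=*]
\item $1$-cells $f_i,f_i'\colon i-1\to i$ and $h,h'\colon0\to3$;
\item $2$-cells $\beta_i,\beta_i'\colon f_i\to f_i'$, together with $\gamma\colon h\to f_1\cdot f_2\cdot f_3$, $\gamma'\colon f_1'\cdot f_2'\cdot f_3'\to h'$ and $\theta\colon h\to h'$;
\item a $3$-cell $\Theta_0\colon\gamma'*_1(\beta_1\cdot\beta_2\cdot\beta_3)*_1\gamma\to\theta$, and $3$-cells $\Theta_i$ of the same form with $\beta_i$ replaced by $\beta_i'$.
\end{itemize}
It is a strong Steiner $\omega$-category by Theorem~\ref{agor}, in view of the order
\begin{multline*}
0<h<\gamma<f_1<\beta_1<\beta_1'<f_1'<1<f_2<\beta_2<\beta_2'<f_2'<2\\
<f_3<\beta_3<\beta_3'<f_3'<\gamma'<\Theta_0<\dots<\Theta_3<\theta<h'<3.
\end{multline*}
\end{ex}

The $k$-category $L_1\cP^{(k)}$ is cofibrant among $(\omega,1)$-categories, and its linearization vanishes above degree $k$. Its cohomology computed with resolutions by free $(\omega,1)$-categories therefore vanishes above degree $k$. Polygraphic cohomology behaves differently.

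\begin{thm}
\label{cohomology}
For $k\in\{2,3\}$ we have $H^{k+2}_{\pol}(L_1\cP^{(k)};\Z/2)\ne0$.
\end{thm}

\begin{proof}
Put $\cC=L_1\cP^{(k)}$. There is an $\omega$-functor $\cC\to\cB^{(k)}$ that is the identity on objects. It is determined by $\alpha,\beta\mapsto1\in\Z$ for $k=2$, and by $\beta_i\mapsto0$, $\beta_i'\mapsto1$ for $k=3$. Let $y_1,\dots,y_k$ be the classes $\cl\alpha,\cl\beta$ for $k=2$, and the classes $\cl{\beta_i^{-1}*_1\beta_i'}$ for $k=3$.

For $k=2$, Lemma~\ref{constraint2} shows that $y_1y_2$ is a product of two elements of $H_1(\cC(0,0))$. For $k=3$, we claim that $y_1y_2y_3=0$. The groupoid $\varpi_1(\cC(0,3))$ is connected, and is generated by $\gamma,\gamma',\theta$ and the whiskerings of the $\beta_i,\beta_i'$. By the interchange law, its vertex group at $f_1\cdot f_2\cdot f_3$ is generated by the three whiskered loops $\beta_i^{-1}*_1\beta_i'$ and by the loop formed from the source and the target of $\Theta_0$. The cells $\Theta_0,\dots,\Theta_3$ make these four loops trivial in $\pi_1$. So $\cC(0,3)$ is simply connected, and the claim follows from Lemma~\ref{constraint3}.

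Let $\cQ\to\cC$ be a resolution, and lift each object of $\cC$ to $\cQ$. The homs between the lifts have the same homology, with the same products, as those of $\cC$. If the theorem failed, Lemma~\ref{lifting} would give an $\omega$-functor $F\colon\cQ\to\cX^{(k)}$ over $\cB^{(k)}$. By Lemma~\ref{nerve}(2), the projection to $\cB^{(k)}$ is an isomorphism on $H_1$ of each hom. Hence $F_*y_i=\cl{\alpha_i}$, in the notation of Examples~\ref{X2} and~\ref{X3}. Since $H_1(\cM)=0$, the previous paragraph gives $\cl{\alpha_1}\cdots\cl{\alpha_k}=0$ in both cases. This contradicts Propositions~\ref{nonzero2} and~\ref{nonzero3}.
\end{proof}

To pass from $n=1$ to larger $n$ we use the \emph{suspension} $\Sigma\cC$, which has two objects $0,1$, the hom $(\Sigma\cC)(0,1)=\cC$, and no other non-trivial cells.

\begin{cor}
\label{notfull}
For $n\ge1$, the functor from the homotopy category of $(\omega,n)$-categories to $\Ho(\omegacat)$ is not full.
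\end{cor}

\begin{proof}
Put $\cC=\Sigma^{n-1}L_1\cP^{(2)}=L_n\Sigma^{n-1}\cP^{(2)}$, a cofibrant $(\omega,n)$-category of dimension $n+1$. Suspension preserves resolutions and shifts $\lambda$ by one degree. So $H^{n+3}_{\pol}(\cC;\Z/2)\ne0$. A cocycle of degree $n+3$ on a resolution $\cQ$ is the same as an $\omega$-functor $\cQ\to B^{n+3}(\Z/2)$. A non-zero class thus gives a morphism $\cC\to B^{n+3}(\Z/2)$ in $\Ho(\omegacat)$ that is non-zero on $H^{n+3}_{\pol}$. On the other hand, each morphism $\cC\to B^{n+3}(\Z/2)$ in the homotopy category of $(\omega,n)$-categories is represented by an $\omega$-functor, and this $\omega$-functor factors through the point for dimension reasons.
\end{proof}

\subsection{The strictification theorem}

We can now assemble the results of the paper.

\begin{thm}
\label{main}
For integers $0\le n\le m$, the following are equivalent:
\begin{enumerate}[leftmargin=*]
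\item every $n$-reversible $\omega$-category is weakly equivalent to an $(\omega,m)$-category;
\item the inclusion of the $n$-reversible $(\omega,m)$-categories into the $n$-reversible $\omega$-categories is an equivalence of homotopy theories;
\item $n=0$ or $m\ge n+2$.
\end{enumerate}
When these conditions fail, there is an $n$-reversible $(m+2)$-category that is not weakly equivalent to any $\omega$-category whose $(m+1)$-cells are all invertible.
\end{thm}

\begin{proof}
Assume (3), and let $Q$ be a cofibrant replacement functor. For $n$-reversible $\cC$, Theorems~\ref{high} and~\ref{groupoid} give natural weak equivalences
\[\cC\longleftarrow Q\cC\longrightarrow L_mQ\cC.\]
So $L_mQ\cC$ is $n$-reversible, and $L_mQ$ preserves weak equivalences. If $\cC$ is also an $(\omega,m)$-category, the natural $\omega$-functor $L_mQ\cC\to\cC$ is a weak equivalence by two-out-of-three. This proves (2), which clearly implies (1).

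Suppose that (3) fails. Then $n\ge1$, and $k=m-n+2$ is $2$ or $3$. The $\omega$-category $\Sigma^{n-1}\cX^{(k)}$ is $n$-reversible, of dimension $m+2$. Suppose it were weakly equivalent to an $\omega$-category $\cC$ with invertible $(m+1)$-cells. Choose a span of trivial fibrations between them, and pass to homs $n-1$ times, lifting the two objects of the suspension each time. We obtain a span of trivial fibrations between $\cX^{(k)}$ and an iterated hom of $\cC$ whose $k$-cells are invertible. This contradicts Theorem~\ref{negative}. So the last assertion holds, and (1) fails.
\end{proof}

\begin{cor}
\label{finite}
Let $0\le n\le m<d$ be integers. Every $n$-reversible $d$-category is weakly equivalent to a $(d,m)$-category if and only if $n=0$, or $m\ge n+2$, or $m=d-1$.
\end{cor}

\begin{proof}
If none of the three conditions holds, then $d\ge m+2$ and Theorem~\ref{main} provides a counterexample. Conversely, let $\cC$ be an $n$-reversible $d$-category. Its $d$-cells are invertible, which settles the case $m=d-1$. If $m\ge n+2$, we use Theorem~\ref{high}. Here $L_m\cC$ is a $d$-category, because $\eta$ factors through the $(\omega,m)$-category $\varpi_dL_m\cC$. If $n=0$, then $\cC$ is weakly equivalent to an $\omega$-groupoid whose homotopy groups vanish above degree $d$. Identify its equivalent $d$-cells and make all higher cells trivial. The quotient is a $(d,0)$-category, and the quotient map is a weak equivalence by Lemma~\ref{criterion}.
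\end{proof}

\end{document}
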